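\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Cb}{\overline{\mathfrak C}}
\newcommand{\CGa}{\Cb{}^{\Gamma}}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\limom}{\lim\nolimits_\omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of Parreau's compactification theorem\\ for spaces of representations}
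\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated group and $G$ a reductive group over a local field. Parreau compactified the maximal Hausdorff quotient of $\Hom(\Gamma,G)/G$ using marked translation vector spectra. She showed that every boundary point comes from an action of $\Gamma$ on an affine building without global fixed point. We give a short proof of the whole theorem, in all characteristics. We characterize the translation vector of an isometry by an inequality that passes to the limit whenever translation lengths do. What remains is linear algebra.
\end{abstract}

\section{Introduction}

\paragraph{Spaces of representations.}
Let $\Gamma$ be a finitely generated group, $\KK$ a local field, $\Gb$ a connected reductive group over $\KK$, and $G=\Gb(\KK)$. When $\KK=\RR$ we also allow $G$ to be an open subgroup of $\Gb(\RR)$, or a finite cover of one. Through the adjoint representation, this includes every connected semisimple real Lie group with finite center. We write $X$ for the maximal Hausdorff quotient of $\Hom(\Gamma,G)/G$.

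The group $G$ acts on its symmetric space or extended Bruhat--Tits building $E$. The distance of $E$ has a refinement $\delta$ with values in a closed Weyl chamber $\Cb$. The \emph{translation vector} $v(g)$ of $g\in G$ is the shortest vector in the closure of $\{\delta(x,gx):x\in E\}$. Its norm is the translation length $\ell(g)$. Put $V([\rho])=v\circ\rho\in\CGa$.

\paragraph{Earlier work.}
Thurston's compactification of Teichm\"uller space was extended to spaces of representations in rank one by Morgan and Shalen \cite{MS}, Bestvina and Paulin. In higher rank, Paulin \cite{Pau} obtained limiting actions on buildings from the asymptotic cones of Kleiner and Leeb \cite{KL}. The theorem below is due to Parreau \cite{P12}. For real semisimple groups, Burger, Iozzi, Parreau and Pozzetti \cite{BIPP} later developed a second approach to these boundary points, through the real spectrum and Richardson--Slodowy theory, which also gives finer information.

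\paragraph{Aim.}
We reprove the following result, in the precise form given in Theorem~\ref{t:comp}.

\begin{theointro}[Parreau]
The projectivization of $V$ induces a compactification of $X$, to which the action of $\Out(\Gamma)$ extends. Each boundary point is the class of $v\circ\rho$ for an action $\rho$ of $\Gamma$ on an affine building without global fixed point.
\end{theointro}

\paragraph{On the structure of the proof.}
As in \cite{P12}, the buildings are asymptotic cones of $E$, and there are two difficulties.

The first is to show that $v$ is continuous, and that it stays so on passing to a cone. In \cite{P12} this uses the Jordan decomposition, the semisimplicity of isometries of complete buildings, and two arguments of dynamics at infinity based on Brouwer's theorem. We replace all of this by one observation (Proposition~\ref{p:vdt}): $v(g)$ is the only vector such that
\begin{equation}\label{e:star}
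\|\delta(x,gx)-v(g)\|^2\le d(x,gx)^2-\ell(g)^2\qquad\text{for all }x.
\tag{$\star$}
\end{equation}
Hence convergence of translation lengths implies convergence of translation vectors. Lengths are computed from eigenvalues, and eigenvalues pass to the limit because characteristic polynomials do. For real groups, \eqref{e:star} also follows from the classical inequalities of Weyl and Kostant \cite{Ko} between the Jordan and Cartan projections. The direct metric proof, and the use made here of \eqref{e:star}, appear to be new.

The second difficulty is that the limit spectrum must be nonzero. In \cite{P12} this is deduced from a fixed point theorem over valued fields \cite{P03}. We settle it before taking any cone, by a weak form of Bochi's inequality (Proposition~\ref{p:bochi}). That inequality and the compactness argument behind it are known: see \cite{Bo}, \cite{Br11} for local fields, \cite{Br21}, and \cite{BF} for symmetric spaces. We prove the form we need. It also shows that $X$ is locally compact and metrizable, so no invariant theory is required.

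The field $\KK_\omega$ and the map $\Phi$ of Section~\ref{s:model} come from \cite[\S3]{P12}; see also \cite{KT}. We need only a small part of that construction, and we prove it. Apart from classical facts, the proof relies on the description of the building of $\SL_n$ by norms and on Theorems~\ref{t:emb} and~\ref{t:KL}. These three results are also taken as known in \cite{P12}.

\section{Preliminaries}

\subsection{CAT(0) spaces}

Let $g$ be an isometry of a CAT(0) space and $\ell(g)=\inf_x d(x,gx)$. For every $x$,
\begin{equation}\label{e:stable}
\ell(g)=\lim_{j\to\infty}\tfrac1j\,d(x,g^jx).
\end{equation}
We recall the standard proof (see \cite[\S3.1]{BF}). By subadditivity the limit exists; it is independent of $x$ and at most $\ell(g)$. The midpoint $y$ of $[x,gx]$ satisfies $d(y,gy)\le\frac12d(x,g^2x)$. Thus $\ell(g)\le\frac12\ell(g^2)$, and by iteration $\ell(g)\le 2^{-i}d(x,g^{2^i}x)$ for all $i$.

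By \eqref{e:stable}, equivariant isometric embeddings of CAT(0) spaces preserve $\ell$. Recall also that the nearest point projection onto a complete convex subset is $1$-Lipschitz \cite[II.2.4]{BH}. It commutes with the isometries that preserve the subset.

\subsection{Symmetric spaces and affine buildings}

\paragraph{Type of a segment.}
Our symmetric spaces have no compact factor, and our affine buildings need not be discrete. We refer to \cite{KL,P00} for buildings, and to \cite{P00} for the equivalence of the usual definitions. Such a space $Y$ is CAT(0). It has a Euclidean model flat $\Aa$, a finite Weyl group $W$, a closed chamber $\Cb\subset\Aa$, and a family of marked flats (or apartments) $f:\Aa\to Y$. Any two points can be written $f(u),f(u')$ for some such $f$, and $\delta(f(u),f(u'))$ is the point of $\Cb$ in the $W$-orbit of $u'-u$. We have $\|\delta\|=d$ and
\begin{equation}\label{e:lip}
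\|\delta(x,y)-\delta(x',y')\|\le d(x,x')+d(y,y').
\end{equation}
Indeed, reversing a segment changes its type by an isometry of $\Cb$, so we may assume $x=x'$. For a building, \eqref{e:lip} is then axiom EB1 of \cite[4.1.2]{KL}, rewritten by the law of cosines. For a symmetric space, $\delta(x,\cdot)$ is $\exp_x^{-1}$ followed by the quotient map $T_xY\to\Cb$ for the isotropy action, and both maps are $1$-Lipschitz.

A building $Y'\subset Y$ of type $(\Aa',W')$ is a \emph{sub-building} if $\Aa'$ is a subspace of $\Aa$, the elements of $W'$ are restrictions of elements of $W$, and the marked apartments of $Y'$ are restrictions of marked apartments of $Y$.

\paragraph{Spaces of norms.}
Let $\FF$ be $\RR$, $\CC$ or an ultrametric valued field, and let $\Aa_n=\{u\in\RR^n:\sum u_i=0\}$. For $u\in\Aa_n$ define a norm on $\FF^n$ by
\[
\eta_u(a)=\Big(\sum_i e^{-2u_i}|a_i|^2\Big)^{1/2}\quad\text{or}\quad \eta_u(a)=\max_i e^{-u_i}|a_i|,
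\]
according as $\FF$ is archimedean or not. The set $\Nn(\FF)$ of all norms $g\eta_u=\eta_u\circ g^{-1}$, with $g\in\SL_n(\FF)$, is the symmetric space or the Bruhat--Tits building of $\SL_n(\FF)$. Its marked flats are the maps $u\mapsto g\eta_u$ (see \cite{BT,P00}). Placing two norms $x,y$ in a common flat, we see that
\begin{equation}\label{e:ratio}
e^{-d(x,y)}\,y\le x\le e^{d(x,y)}\,y .
\end{equation}
We write $\|\cdot\|_0$ for the operator norm associated with $\eta_0$.

\begin{lemm}\label{l:eig}
Let $g\in\SL_n(\FF)$ have eigenvalues $a_1,\dots,a_n$ in some valued extension of $\FF$. Then, in $\Nn(\FF)$,
\[
\log\|g\|_0\le d(\eta_0,g\eta_0)\le n\log\|g\|_0
\qquad\text{and}\qquad
\ell(g)^2=\sum_i(\log|a_i|)^2 .
\]
\end{lemm}

\begin{proof}
Write $g=\kappa\diag(t_1,\dots,t_n)\kappa'$, where $\kappa,\kappa'\in\SL_n(\FF)$ fix $\eta_0$ and $|t_1|\ge\dots\ge|t_n|$ (singular values, or elimination with a largest pivot). Let $u(g)=(\log|t_i|)_i\in\Aa_n$. Then $d(\eta_0,g\eta_0)=\|u(g)\|$ and $u_1(g)+\dots+u_i(g)=\log\|\wedge^ig\|_0$. The first assertion follows from $u_1\le\|u\|\le nu_1$. Order the $|a_i|$ decreasingly. The spectral radius formula for the matrices $\wedge^ig$ gives $u(g^j)/j\to(\log|a_i|)_i$, and \eqref{e:stable} concludes.
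\end{proof}

\paragraph{The space associated with $G$.}
From now on $(\Aa,W)$ is the type of $E$. The group $\Gb(\KK)$ preserves $\delta$ and is transitive on the marked flats of $E$. The group $G$ acts properly and cocompactly through its image in $\Gb(\KK)$; we use the same letter for an element of $G$ and its image.

\begin{theo}[Mostow \cite{Mo}; Landvogt {\cite[Thm.~2.2.1]{La}}]\label{t:emb}
There are a closed immersion $\Gb\subset\SL_n$ over $\KK$ and, for a suitable invariant metric on $E$, a $\Gb(\KK)$-equivariant isometric embedding $E\subset\Nn(\KK)$ with the following property. A maximal split torus of $\Gb$ is diagonal, its weights identify $\Aa$ with a linear subspace of $\Aa_n$, and its marked flat is $f(u)=\eta_{b+u}$ for some $b\in\Aa_n$.
\end{theo}

We fix these data and put $o=f(0)$. The choice of metric does not affect $v$ (Remark~\ref{r:metric}). Since $W$ permutes the weights, with their multiplicities, it acts on $\Aa$ by restrictions of coordinate permutations.

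\subsection{Asymptotic cones}

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$ and real numbers $\lambda_k\ge1$ tending to infinity. The cone $E_\omega$ consists of the sequences $(x_k)$ in $E$ with $d(o,x_k)=O(\lambda_k)$, modulo the vanishing of the pseudodistance $\limom d(x_k,y_k)/\lambda_k$. Call a sequence $(g_k)$ in $\Gb(\KK)$ \emph{moderate} if $d(o,g_ko)=O(\lambda_k)$. Moderate sequences form a group, which acts on $E_\omega$ termwise.

\begin{theo}[Kleiner--Leeb {\cite[Thms.~5.1.1 and 5.2.1]{KL}}]\label{t:KL}
The cone $E_\omega$ is a complete affine building of type $(\Aa,W)$. Its marked apartments are the ultralimits of marked flats of $E$, that is, the maps
\[
u\longmapsto[g_kf(\lambda_ku)],\qquad (g_k)\text{ moderate}.
\]
\end{theo}

In particular moderate sequences act by automorphisms. Moreover
\begin{equation}\label{e:deltacone}
\delta([x_k],[y_k])=\limom\delta(x_k,y_k)/\lambda_k .
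\end{equation}
This is clear for representatives of the form $g_kf(\lambda_ku)$ and $g_kf(\lambda_ku')$, and follows for all others from \eqref{e:lip}.

\section{Asymptotic cones: the algebraic model}\label{s:model}

Let $\Oo$ be the ring of sequences $(a_k)$ in $\KK$ for which $|a_k|^{1/\lambda_k}$ is bounded, and put $|(a_k)|=\limom|a_k|^{1/\lambda_k}$. This function is multiplicative. It is ultrametric because $2^{1/\lambda_k}\to1$. The quotient of $\Oo$ by the ideal where it vanishes is an ultrametric valued field $\KK_\omega\supset\KK$: a nonzero class is inverted termwise on a set belonging to $\omega$. The same construction, applied to an algebraic closure $\overline\KK$, gives a valued extension $\overline\KK_\omega$ of $\KK_\omega$.

By Lemma~\ref{l:eig}, a sequence $(g_k)$ in $\Gb(\KK)$ is moderate if and only if its entries lie in $\Oo$. Reducing the entries defines a homomorphism $(g_k)\mapsto g_\omega\in\Gb(\KK_\omega)$.

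\begin{prop}\label{p:model}
For $[x_k]\in E_\omega$ and $[a_k]\in\KK_\omega^n$, put
\[
\Phi([x_k])([a_k])=\limom x_k(a_k)^{1/\lambda_k}.
\]
Then $\Phi$ is an isometry from $E_\omega$ onto a sub-building of $\Nn(\KK_\omega)$. Every moderate sequence $(g_k)$ satisfies $\Phi([g_kx_k])=g_\omega\Phi([x_k])$ and
\begin{equation}\label{e:lengthcone}
\ell(g_\omega)=\limom\ell(g_k)/\lambda_k .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:ratio}, the limit is finite, is independent of the representative $(x_k)$, and vanishes when $[a_k]=0$. It is then independent of the representative $(a_k)$, since $x_k(a+a')\le2\max(x_k(a),x_k(a'))$. Equivariance is immediate from the formula, and so is $\Phi([\eta_{b+\lambda_ku}])=\eta_u$. Therefore
\[
\Phi([g_kf(\lambda_ku)])=g_\omega\eta_u\qquad(u\in\Aa).
\]
So $\Phi$ carries each marked apartment of $E_\omega$ to the restriction to $\Aa$ of a marked apartment of $\Nn(\KK_\omega)$. Any two points of $E_\omega$ lie in a common apartment. Hence $\Phi$ is isometric, and its image is a sub-building.

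By \eqref{e:stable}, we may compute $\ell(g_k)$ in $\Nn(\KK)$ and $\ell(g_\omega)$ in $\Nn(\KK_\omega)$. Factor the characteristic polynomial of $g_k$ as $\prod_i(T-a_{i,k})$ over $\overline\KK$. Since $|a_{i,k}|\le\|g_k\|_0$, the classes $[a_{i,k}]\in\overline\KK_\omega$ are defined, and $g_\omega$ has characteristic polynomial $\prod_i(T-[a_{i,k}])$. These classes are nonzero and $\log|[a_{i,k}]|=\limom\lambda_k^{-1}\log|a_{i,k}|$. Lemma~\ref{l:eig} now gives \eqref{e:lengthcone}.
\end{proof}

We identify $E_\omega$ with its image under $\Phi$.

\begin{rema}\label{r:hensel}
Although the proof of Theorem~\ref{t:comp} does not use it, the whole group $\Gb(\KK_\omega)$ preserves $E_\omega$, because each of its elements is some $g_\omega$. To see this, let $\Oo'$ be $\Oo$ modulo equality $\omega$-almost everywhere. It is a local ring with residue field $\KK_\omega$, and we claim that it is henselian. Let $(P_k)$ be a monic polynomial over $\Oo'$ whose reduction has a simple root $[a_k]\in\KK_\omega$. Factoring as above, we see that for almost all $k$ one simple root of $P_k$ is strictly closer to $a_k$ than all the others, and that these roots represent $[a_k]$. Such a root is separable and Galois invariant, so it lies in $\KK$. This proves the claim. As $\Gb$ is smooth, $\Gb(\Oo')\to\Gb(\KK_\omega)$ is onto by Hensel's lemma \cite[18.5.17]{EGA}.
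\end{rema}

\section{Translation vector}

\subsection{Translation vector of an isometry}

\begin{prop}\label{p:vdt}
Let $Y$ be a symmetric space or an affine building, and $g$ an isometry of $Y$ that preserves $\delta$. There is a unique $v(g)\in\Cb$ satisfying \eqref{e:star} for all $x\in Y$. It has norm $\ell(g)$, and it is the unique shortest vector in the closure of $\{\delta(x,gx):x\in Y\}$.
\end{prop}

\begin{proof}
Fix $x$, and put $\ell=\ell(g)$, $\delta_j=\delta(x,g^jx)$ and $v_M(x)=\frac2{M^2}\sum_{j=1}^M\delta_j\in\Cb$. By \eqref{e:lip},
\[
\|\delta_j-\delta_1\|\le d(g^jx,gx)=\|\delta_{j-1}\| .
\]
Squaring gives $\|\delta_j\|^2-\|\delta_{j-1}\|^2\le2\langle\delta_j,\delta_1\rangle$. Summing over $1\le j\le M$, we get
\[
\frac{d(x,g^Mx)^2}{M^2}\le\langle v_M(x),\delta(x,gx)\rangle .
\]
By \eqref{e:stable}, the left side tends to $\ell^2$, and $\limsup\|v_M(x)\|\le\ell$. By \eqref{e:lip}, $\|v_M(x)-v_M(y)\|\le4d(x,y)/M$, so the cluster values of $(v_M(x))_M$ do not depend on $x$. Let $v$ be one of them. Then $\|v\|\le\ell$, and $\langle v,\delta(x,gx)\rangle\ge\ell^2$ for every $x$. Hence
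\[
\|\delta(x,gx)-v\|^2\le d(x,gx)^2-2\ell^2+\ell^2 ,
\]
which is \eqref{e:star}.

Finally, any vector satisfying \eqref{e:star} is the limit of $\delta(x_i,gx_i)$ along every sequence with $d(x_i,gx_i)\to\ell$. This gives uniqueness and the remaining assertions.
\end{proof}

\begin{rema}\label{r:metric}
By uniqueness, $v$ is invariant under conjugation and $v(g)=\lim_Mv_M(x)$. This formula does not involve the scalar product of $\Aa$, so $v$ is the same for all invariant metrics. It also identifies $v(g)$, for $g\in G$, with the Jordan projection $\lim_j\delta(o,g^jo)/j$.
\end{rema}

\subsection{Continuity and asymptotic continuity}

\begin{prop}\label{p:cont}
The map $v:\Gb(\KK)\to\Cb$ is continuous. For every moderate sequence $(g_k)$, the translation vector of $g_\omega$ in $E_\omega$ is $v(g_\omega)=\limom v(g_k)/\lambda_k$.
\end{prop}

\begin{proof}
Suppose $g_k\to g$. Then $\ell(g_k)\to\ell(g)$, by Lemma~\ref{l:eig} and the continuity of the roots of a monic polynomial. Also $\delta(x,g_kx)\to\delta(x,gx)$ for every $x$, by \eqref{e:lip}. So the sequence $v(g_k)$ is bounded, and each of its cluster values satisfies \eqref{e:star} for $g$. By uniqueness, $v(g_k)\to v(g)$.

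Now let $(g_k)$ be moderate, so that $v(g_k)/\lambda_k$ is bounded, and let $[x_k]\in E_\omega$. Write \eqref{e:star} for $g_k$ at $x_k$, divide by $\lambda_k^2$, and take the limit along $\omega$. By \eqref{e:deltacone} and \eqref{e:lengthcone}, the vector $\limom v(g_k)/\lambda_k$ satisfies \eqref{e:star} for $g_\omega$ at $[x_k]$. As $[x_k]$ is arbitrary, this vector is $v(g_\omega)$.
\end{proof}

\section{Compactification}

\subsection{The quotient and the marked spectrum}

We give $\Hom(\Gamma,G)$ the topology of pointwise convergence. By definition, $X$ is a Hausdorff quotient of this space on which conjugate representations are identified, and through which every continuous conjugation invariant map to a Hausdorff space factors. It can be identified with the space of classes of completely reducible representations \cite{P11}, but we will not need this. The group $\Out(\Gamma)$ acts on $X$ by homeomorphisms, through $\phi\cdot[\rho]=[\rho\circ\phi^{-1}]$. By Proposition~\ref{p:cont}, $V:X\to\CGa$ is well defined and continuous for the product topology.

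Let $\PP\CGa$ be the quotient of $\CGa\setminus\{0\}$ by positive scalars. For a finite nonempty $F\subset\Gamma$, put $\nu_F(w)=\max_{\gamma\in F}\|w(\gamma)\|$. The map
\begin{equation}\label{e:chart}
[w]\longmapsto w/\nu_F(w)
\end{equation}
is a homeomorphism from the open set $\{[w]:\nu_F(w)\ne0\}$ onto $\{\nu_F=1\}\subset\CGa$. Any two points lie in one such chart, so $\PP\CGa$ is Hausdorff.

\subsection{The compactification theorem}

\begin{theo}[{\cite[\S5]{P12}}]\label{t:comp}
\leavevmode
\begin{enumerate}
\item The set $X_0=V^{-1}(0)$ is compact.
\item There is a compact set $K\supset X_0$ such that $\{[V(\xi)]:\xi\in X\setminus K\}$ is relatively compact in $\PP\CGa$. The space $X$ is open and dense in a compact metrizable space $\widetilde X=X\sqcup\partial X$, with $\partial X\subset\PP\CGa$. A sequence $(\xi_k)$ in $X$ converges to $[w]\in\partial X$ if and only if it leaves every compact set and $[V(\xi_k)]\to[w]$.
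\item The action of $\Out(\Gamma)$ extends continuously to $\widetilde X$, with $\phi\cdot[w]=[w\circ\phi^{-1}]$ on $\partial X$.
\item Every point of $\partial X$ is $[v\circ\rho]$, for an action $\rho$ of $\Gamma$ without global fixed point on a complete affine building $\Delta$ of type $(\Aa,W)$. Moreover, for some ultrametric valued field $\KK_\omega\supset\KK$, the building $\Delta$ is a sub-building of the Bruhat--Tits building of $\SL_n(\KK_\omega)$, and the action comes from an unbounded representation $\Gamma\to\Gb(\KK_\omega)$.
\end{enumerate}
\end{theo}

\subsection{Displacement functions}

Fix a finite symmetric generating set $S$ of $\Gamma$, with word length $|\cdot|$, and put $D(\rho)=\max_{s\in S}d(o,\rho(s)o)$. Then
\begin{equation}\label{e:upper}
\ell(\rho(\gamma))\le d(o,\rho(\gamma)o)\le|\gamma|\,D(\rho).
\end{equation}
The next proposition is a converse, up to conjugation. It uses \emph{Levitzki's theorem}: a semigroup of nilpotent matrices in $M_n(\KK)$ is strictly upper triangular in some basis.

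Here is the usual proof of that theorem. Over $\overline\KK$, put the semigroup in block triangular form with irreducible diagonal blocks. By Burnside's theorem a nonzero block would span a full matrix algebra, which matrices of trace zero cannot do. So the diagonal blocks vanish, and all products of $n$ elements are zero. The images of $\KK^n$ under products of increasing length then span a decreasing filtration, to which we adapt the basis.

\begin{prop}\label{p:bochi}
There are a finite set $F\subset\Gamma$ and a constant $C$ such that every $\rho\in\Hom(\Gamma,G)$ has a conjugate $\rho'$ with
\[
D(\rho')\le C\Big(1+\max_{\gamma\in F}\ell(\rho(\gamma))\Big).
\]
\end{prop}

\begin{proof}
Put
\[
m(\rho)=\inf_{h\in\SL_n(\KK)}\ \max_{s\in S}\|h^{-1}\rho(s)h\|_0\ \ge1 ,
\]
and choose $h$ for which the maximum is at most $2m(\rho)$. By Lemma~\ref{l:eig}, each $\rho(s)$ moves $h\eta_0$ by at most $n\log(2m(\rho))$. The same bound holds for the projection of $h\eta_0$ onto $E$. As $G$ is cocompact on $E$, some conjugate $\rho'$ satisfies $D(\rho')\le n\log m(\rho)+C_0$, with $C_0$ independent of $\rho$.

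Let $r$ denote the spectral radius. Lemma~\ref{l:eig} gives $\log r(g)\le\ell(g)$. It therefore suffices to find an integer $k\ge1$ such that
\[
m(\rho)\le k\max_{|\gamma|\le k}r(\rho(\gamma))\qquad\text{for all }\rho .
\]
Suppose that for each $k$ some $\rho_k$ violates this inequality. Put $m_k=m(\rho_k)$, and choose $h_k$ for $\rho_k$ as above. Fix $q>1$ in $|\KK^*|$ and choose $t_k\in\KK$ with $1\le|t_k|\le m_k\le q|t_k|$. The matrices
\[
A_k(s)=t_k^{-1}h_k^{-1}\rho_k(s)h_k\qquad(s\in S)
\]
have norm at most $2q$. Along a subsequence they converge to matrices $A(s)$. By the definition of $m_k$, we have $\max_s\|h^{-1}A_k(s)h\|_0\ge1$ for every $h\in\SL_n(\KK)$. Hence
\begin{equation}\label{e:notnull}
\max_{s\in S}\|h^{-1}A(s)h\|_0\ge1\qquad\text{for all }h\in\SL_n(\KK).
\end{equation}

On the other hand, for $1\le p\le k$, a product of $p$ of the matrices $A_k(s)$ has spectral radius at most $m_k/(k|t_k|^p)\le q/k$. So every product of the $A(s)$ is nilpotent. By Levitzki's theorem, the $A(s)$ become strictly upper triangular after conjugation by an element of $\SL_n(\KK)$. A further conjugation by $\diag(t^{n-1},t^{n-3},\dots,t^{1-n})$, with $|t|$ large, makes them arbitrarily small. This contradicts \eqref{e:notnull}.
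\end{proof}

\subsection{Proof of the compactification theorem}

Take $F$ and $C$ from Proposition~\ref{p:bochi}, and let $L=\nu_F\circ V$, a continuous function on $X$. Each $\xi\in X$ has a representative $\rho$ with
\begin{equation}\label{e:rep}
D(\rho)\le C(1+L(\xi)).
\end{equation}
By \eqref{e:upper}, the continuous map $U=V/(1+L)$ takes its values in the compact metrizable set
\[
Q=\{w\in\CGa:\ \|w(\gamma)\|\le C|\gamma|\ \text{ for all }\gamma\in\Gamma\}.
\]

\paragraph{Assertion 1.}
Since $G$ acts properly on $E$, the set $\{D\le C(1+R)\}$ is compact and metrizable for every $R\ge0$. So is its image in the Hausdorff space $X$. By \eqref{e:rep}, that image contains the closed set $\{L\le R\}$. Thus $L$ is proper, $X$ is locally compact and second countable, and the closed set $X_0\subset\{L=0\}$ is compact.

\paragraph{Assertion 2.}
Let $K=\{L\le1\}$. The map $U$ sends $X\setminus K$ into $Q\cap\{\nu_F\ge\frac12\}$, a compact set that does not contain $0$. Since $[U]=[V]$, this proves the first claim.

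Let $\widehat X=X\sqcup\{\infty\}$ be the one-point compactification, and let $\widetilde X$ be the closure of the graph of $U$ in $\widehat X\times Q$. It is compact and metrizable. The graph is homeomorphic to $X$ and closed in $X\times Q$, so it is open and dense in $\widetilde X$, with complement of the form $\{\infty\}\times B$. As $L$ is proper, $\nu_F\circ U=L/(1+L)$ tends to $1$ at infinity, and so $B\subset\{\nu_F=1\}$. The chart \eqref{e:chart} identifies $B$ with a subset $\partial X$ of $\PP\CGa$. It also shows that, for $\xi_k\to\infty$ and $w\in B$, the conditions $U(\xi_k)\to w$ and $[V(\xi_k)]\to[w]$ are equivalent.

\paragraph{Assertion 3.}
An automorphism $\phi$ of $\Gamma$ acts by homeomorphisms on $X$ and on $\PP\CGa$, and $V$ is equivariant. Suppose $\xi_k\to[w]\in\partial X$. Then $\phi\cdot\xi_k\to\infty$ and $[V(\phi\cdot\xi_k)]\to[w\circ\phi^{-1}]$. Since $\widetilde X$ is compact and $\PP\CGa$ is Hausdorff, assertion~2 shows that $[w\circ\phi^{-1}]$ belongs to $\partial X$ and is the limit of $\phi\cdot\xi_k$. As $X$ is open and dense in the metrizable space $\widetilde X$, this extension of $\phi$ is continuous. By density, inner automorphisms act trivially.

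\paragraph{Assertion 4.}
Let $w\in B$. Choose $\xi_k\to\infty$ with $U(\xi_k)\to w$, and put $\lambda_k=1+L(\xi_k)$, which tends to infinity. By \eqref{e:rep}, $\xi_k$ has a representative $\rho_k$ with $D(\rho_k)\le C\lambda_k$. By \eqref{e:upper}, each sequence $(\rho_k(\gamma))_k$ is moderate. We obtain a representation $\rho:\Gamma\to\Gb(\KK_\omega)$. By Theorem~\ref{t:KL} and Proposition~\ref{p:model}, it acts on $\Delta=E_\omega$, which is a complete building of type $(\Aa,W)$ and a sub-building of $\Nn(\KK_\omega)$. By Proposition~\ref{p:cont},
\[
v(\rho(\gamma))=\limom v(\rho_k(\gamma))/\lambda_k=w(\gamma)\qquad(\gamma\in\Gamma).
\]
Since $\nu_F(w)=1$, some $\gamma\in F$ has $\ell(\rho(\gamma))=1$. So $\rho(\gamma)$ fixes no point of $\Delta$. By Lemma~\ref{l:eig} it has an eigenvalue of absolute value greater than $1$, so $\rho$ is unbounded. \qed

\begin{thebibliography}{99}\small

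\bibitem{Bo} J.~Bochi, Inequalities for numerical invariants of sets of matrices, \emph{Linear Algebra Appl.} 368 (2003), 71--81.

\bibitem{Br11} E.~Breuillard, A height gap theorem for finite subsets of $\mathrm{GL}_d(\overline{\mathbb Q})$ and nonamenable subgroups, \emph{Ann. of Math.} 174 (2011), 1057--1110.

\bibitem{Br21} E.~Breuillard, On the joint spectral radius, arXiv:2103.09089.

\bibitem{BF} E.~Breuillard, K.~Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, \emph{Ann. Inst. Fourier} 71 (2021); arXiv:1804.00748.

\bibitem{BH} M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BT} F.~Bruhat, J.~Tits, Sch\'emas en groupes et immeubles des groupes classiques sur un corps local, \emph{Bull. Soc. Math. France} 112 (1984), 259--301.

\bibitem{BIPP} M.~Burger, A.~Iozzi, A.~Parreau, M.~B.~Pozzetti, The real spectrum compactification of character varieties, arXiv:2311.01892.

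\bibitem{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie, \emph{Publ. Math. IH\'ES} 32 (1967).

\bibitem{KL} B.~Kleiner, B.~Leeb, Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings, \emph{Publ. Math. IH\'ES} 86 (1997), 115--197.

\bibitem{Ko} B.~Kostant, On convexity, the Weyl group and the Iwasawa decomposition, \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 413--455.

\bibitem{KT} L.~Kramer, K.~Tent, Asymptotic cones and ultrapowers of Lie groups, \emph{Bull. Symbolic Logic} 10 (2004), 175--185.

\bibitem{La} E.~Landvogt, Some functorial properties of the Bruhat--Tits building, \emph{J. Reine Angew. Math.} 518 (2000), 213--241.

\bibitem{MS} J.~Morgan, P.~Shalen, Valuations, trees, and degenerations of hyperbolic structures I, \emph{Ann. of Math.} 120 (1984), 401--476.

\bibitem{Mo} G.~D.~Mostow, Self-adjoint groups, \emph{Ann. of Math.} 62 (1955), 44--55.

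\bibitem{P00} A.~Parreau, Immeubles affines: construction par les normes et \'etude des isom\'etries, \emph{Contemp. Math.} 262 (2000), 263--302.

\bibitem{P03} A.~Parreau, Sous-groupes elliptiques de groupes lin\'eaires sur un corps valu\'e, \emph{J. Lie Theory} 13 (2003), 271--278.

\bibitem{P11} A.~Parreau, Espaces de repr\'esentations compl\`etement r\'eductibles, \emph{J. London Math. Soc.} 83 (2011), 545--562.

\bibitem{P12} A.~Parreau, Compactification d'espaces de repr\'esentations de groupes de type fini, \emph{Math. Z.} 272 (2012), 51--86; arXiv:1003.1111.

\bibitem{Pau} F.~Paulin, D\'eg\'en\'erescence de sous-groupes discrets de groupes de Lie semisimples et actions de groupes sur les immeubles affines, \emph{C. R. Acad. Sci. Paris S\'er. I} 324 (1997).

\end{thebibliography}

\end{document}
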